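\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Skew}{\mathcal{A}\rtimes_\pi S}
\newcommand{\act}{\triangleright}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The simplicity criterion for skew inverse semigroup rings]{A short proof of the simplicity criterion \\ for skew inverse semigroup rings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\pi$ be a partial action of an inverse semigroup $S$ on a commutative ring $\A$, by ideals with local units. Beuter, Gon\c{c}alves, \"{O}inert and Royer proved that $\Skew$ is simple exactly when $\A$ is $S$-simple and maximal commutative in $\Skew$. We give a short, self-contained proof based on the natural action of $\Skew$ on $\A$. It shows that the two conditions say, respectively, that this module is simple and that it is faithful.
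\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

Partial skew group rings, due to Dokuchaev and Exel \cite{DE}, are the ring-theoretic counterpart of crossed products of C*-algebras by partial actions. Replacing the group by an inverse semigroup leads to the \emph{skew inverse semigroup rings} of Exel and Vieira \cite{EV}. These include the Steinberg algebras of Hausdorff ample groupoids \cite{BG}, and hence all Leavitt path algebras, so that one simplicity criterion serves many families of rings.

For commutative coefficients such a criterion is known: the skew ring is simple if, and only if, the coefficient ring is maximal commutative in it and has no non-trivial invariant ideal. This was proved by \"{O}inert \cite[Theorem~6.13]{Oinert} for skew group rings, by Gon\c{c}alves, \"{O}inert and Royer \cite{GOR} for partial skew group rings, and by Beuter, Gon\c{c}alves, \"{O}inert and Royer \cite[Theorem~3.7]{BGOR} for skew inverse semigroup rings. Nystedt \cite{Nystedt} gave a second proof of the last result within his theory of epsilon-strong systems, and allowed local units that are not idempotent. When the ideals of the action are unital, simplicity can also be studied through groupoid algebras with coefficients in a sheaf \cite{GS,CGS}.

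The purpose of this article is to give a simpler proof of the theorem of \cite{BGOR}. The ring $\Skew$ is a quotient of a ring of formal sums by an ideal $\mathcal{N}$. The proof in \cite{BGOR} first determines $\mathcal{N}$ as an additive group, and embeds $\A$ in $\Skew$ by an induction. It then constructs two auxiliary ideals, one from an element centralizing $\A$ and one from an invariant ideal of $\A$, and computes with their elements. Finally, it shortens an element of minimal length in two separate steps. The proof in \cite{Nystedt} quotes the embedding from \cite{BGOR}, and retains the second auxiliary ideal and both shortening steps.

We use instead that $\A$ is a left $\Skew$-module, which is the associative law read on coefficients. No description of $\mathcal{N}$ is then required, and both auxiliary ideals are replaced by annihilators of modules, which are automatically two-sided. The embedding needs no induction. Minimality of length is used once, to obtain the single identity \eqref{eq:key}. As a by-product, $\Skew$ is simple precisely when $\A$ is a simple and faithful module. Idempotency of local units plays no role, so the commutative case of Nystedt's extension is covered as well.

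The ingredients have a long history. For group actions the module $\A$ is a basic tool in the Galois theory of commutative rings; see \cite{CHR}, and \cite{DFP} for partial actions. For groupoid algebras it is among the modules of sections studied in \cite{GS}. The derivation of \eqref{eq:key} is modelled on Artin's proof of the independence of characters \cite{Artin}. Passing through the ideal intersection property by means of an element of minimal length is the strategy of \cite{Oinert,GOR,BGOR,Nystedt}. Our contribution is the way these ingredients are combined, and the resulting removal of most of the computations.

Section~\ref{Sec:Prelim} recalls the construction of $\Skew$ and introduces the module. In Section~\ref{Sec:Simplicity} we embed $\A$ in $\Skew$ (Proposition~\ref{prop:diagonal}), interpret maximal commutativity (Theorem~\ref{thm:faithful}) and invariance (Proposition~\ref{prop:invariant}) in terms of the module, and deduce the criterion (Theorem~\ref{thm:main}). Apart from elementary facts on inverse semigroups, everything that we use is proved here.

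\section{Preliminaries}\label{Sec:Prelim}

\subsection{Inverse semigroups and partial actions}

We fix an inverse semigroup $S$ and a non-zero, associative and commutative ring $\A$. The inverse of $s\in S$ is written $s^*$, and $E(S)$ is the set of idempotents of $S$. The natural partial order is given by $r\leq s$ if $r=rr^*s$. It is preserved by inversion, and $es\leq s$ and $se\leq s$ for all $e\in E(S)$ and $s\in S$ (see \cite[Chapter~1]{Lawson}).

\begin{definition}[{\cite[Definition~2.1]{BGOR}}]\label{def:action}
A \emph{partial action} $\pi$ of $S$ on $\A$ consists of ideals $D_s$ of $\A$ and ring isomorphisms $\pi_s:D_{s^*}\to D_s$, for $s\in S$, subject to the following conditions for all $s,t\in S$:
\begin{enumerate}[{\rm (P1)}]
\item $\A=\sum_{e\in E(S)}D_e$;
\item $\pi_s(D_{s^*}\cap D_t)=D_s\cap D_{st}$;
\item $\pi_s(\pi_t(a))=\pi_{st}(a)$ whenever $a\in D_{t^*}\cap D_{t^*s^*}$.
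\end{enumerate}
\end{definition}

We call $u$ a \emph{unit for} a subset $F$ of a ring if $ux=x=xu$ for all $x\in F$. From now on $\pi$ is a partial action such that every finite subset of $\A$ has a unit in $\A$, and every finite subset of $D_s$ has a unit in $D_s$, for each $s\in S$. This is the standing hypothesis of \cite[Section~3]{BGOR}, without the requirement that the units be idempotent.

The following standard facts are needed already to define the skew ring.

\begin{prop}\label{prop:basic}
Let $e\in E(S)$ and $r,s\in S$. Then $\pi_e=\id_{D_e}$ and $\pi_{s^*}=\pi_s^{-1}$. If $r\leq s$, then $D_r\subseteq D_s$ and $\pi_s$ extends $\pi_r$.
\end{prop}

\begin{proof}
By (P3) the bijection $\pi_e$ is idempotent, so it is the identity. Taking $t=s^*$ in (P2) gives $D_s\subseteq D_{ss^*}$, and then (P3) gives $\pi_s\pi_{s^*}=\id_{D_s}$. If $r\leq s$, then $r=es$ with $e=rr^*$, and (P2) gives $D_e\cap D_s=D_e\cap D_r=D_r$. Hence $D_r\subseteq D_s$, and likewise $D_{r^*}\subseteq D_{s^*}$. Now (P3) yields $\pi_r(a)=\pi_e(\pi_s(a))=\pi_s(a)$ for $a\in D_{r^*}$.
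\end{proof}

\subsection{The skew inverse semigroup ring and its natural module}

Let $\mathcal{L}=\bigoplus_{s\in S}D_s\delta_s$, where the $\delta_s$ are formal symbols. Define a biadditive map $\act:\mathcal{L}\times\A\to\A$ by
\[
a\delta_s\act b=\pi_s(\pi_{s^*}(a)b),\qquad a\in D_s,\ b\in\A.
\]
In this notation, the usual multiplication of $\mathcal{L}$ is
\[
(a\delta_s)(b\delta_t)=(a\delta_s\act b)\,\delta_{st},\qquad a\in D_s,\ b\in D_t,
\]
where the coefficient lies in $D_{st}$ by (P2). Comparing coefficients, we see that the well-known associativity of $\mathcal{L}$ (cf.\ \cite[Theorem~3.4]{EV}) amounts to the identity
\begin{equation}\label{eq:assoc}
(xy)\act c=x\act(y\act c),\qquad x,y\in\mathcal{L},\ c\in\A.
\end{equation}
We include the routine verification. Let $x=a\delta_s$ and $y=b\delta_t$, and put $p=\pi_{s^*}(a)b$ and $q=\pi_{t^*}(p)$. By (P2), $q\in D_{t^*}\cap D_{t^*s^*}$. So (P3) gives $xy=\pi_{st}(q)\delta_{st}$ and $(xy)\act c=\pi_s(\pi_t(qc))$. If $u\in D_{t^*}$ is a unit for $q$ and $\pi_{t^*}(b)$, then $\pi_t(qc)=p\,\pi_t(uc)=\pi_{s^*}(a)(y\act c)$, and \eqref{eq:assoc} follows.

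Let $\mathcal{N}$ be the ideal of $\mathcal{L}$ generated by the differences $a\delta_r-a\delta_s$ with $r\leq s$ and $a\in D_r$. The \emph{skew inverse semigroup ring} is
\[
R=\Skew=\mathcal{L}/\mathcal{N}.
\]

\begin{lemma}\label{lem:module}
The operation $\act$ makes $\A$ a left $R$-module.
\end{lemma}

\begin{proof}
By \eqref{eq:assoc}, $\A$ is a left $\mathcal{L}$-module. Its annihilator is an ideal, and contains the generators of $\mathcal{N}$ by Proposition~\ref{prop:basic}.
\end{proof}

Henceforth $a\delta_s$ stands for its class in $R$, and we put $R_s=\{a\delta_s\mid a\in D_s\}\subseteq R$. Thus $R=\sum_{s\in S}R_s$, a sum which need not be direct, and $R_sR_t\subseteq R_{st}$.

\section{Simplicity of skew inverse semigroup rings}\label{Sec:Simplicity}

The \emph{diagonal} of $R$ is $\D=\sum_{e\in E(S)}R_e$. We begin by identifying it with $\A$.

\begin{prop}\label{prop:diagonal}
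Every finite subset of $R$ has a unit in $\D$. The rule $\sum_i a_i\mapsto\sum_i a_i\delta_{e_i}$, where $e_i\in E(S)$ and $a_i\in D_{e_i}$, defines a ring isomorphism $\A\to\D$.
\end{prop}

\begin{proof}
Let $d=\sum_i a_i\delta_{e_i}$ and $a=\sum_i a_i$. Since $\pi_{e_i}$ is an identity map and $e_is,se_i\leq s$, we have
\begin{equation}\label{eq:rules}
d\,(b\delta_s)=(ab)\delta_s,\qquad (b\delta_s)\,d=(b\delta_s\act a)\delta_s,\qquad d\act c=ac
\end{equation}
for all $s\in S$, $b\in D_s$ and $c\in\A$. In particular, $d$ is a unit for $b\delta_s$ as soon as $a$ is a unit for $b$ and $\pi_{s^*}(b)$. By (P1), $a$ can be any element of $\A$, and the first assertion follows. Consequently, by \eqref{eq:rules},
\[
a=0\ \Longrightarrow\ dR=\{0\}\ \Longrightarrow\ d=0\ \Longrightarrow\ a\A=\{0\}\ \Longrightarrow\ a=0 .
\]
So $a\mapsto d$ is a well-defined additive bijection. It is multiplicative by the first formula in \eqref{eq:rules}.
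\end{proof}

We now regard $\A=\D$ as a subring of $R$. By \eqref{eq:rules}, it acts on the module $\A$ by multiplication, and $\A R_s+R_s\A\subseteq R_s$ for each $s\in S$. The subring $\A$ is called \emph{maximal commutative} if it contains every element of $R$ that commutes with all of $\A$. In the next result, the equivalence of (i) and (iii) is \cite[Theorem~3.4]{BGOR}.

\begin{theorem}\label{thm:faithful}
The following are equivalent:
\begin{enumerate}[{\rm (i)}]
\item every non-zero ideal of $R$ has non-zero intersection with $\A$;
\item the $R$-module $\A$ is faithful;
\item $\A$ is maximal commutative in $R$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii): The annihilator of the module is an ideal of $R$. It meets $\A$ trivially, because $a\A=\{0\}$ forces $a=0$.

(ii)$\Rightarrow$(iii): Let $c\in R$ commute with $\A$, and let $u\in\A$ be a unit for $c$. For every $b\in\A$,
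\[
c\act b=c\act(ub)=(cb)\act u=(bc)\act u=b\,(c\act u).
\]
So $c$ acts in the same way as the element $c\act u$ of $\A$. By faithfulness, $c=c\act u\in\A$.

(iii)$\Rightarrow$(i): Let $\J$ be a non-zero ideal of $R$. Choose a non-zero $x=x_1+\dots+x_n\in\J$, with $x_i\in R_{s_i}$ and $n$ as small as possible. Write $s=s_1$ and $x_1=a\delta_s$, take a unit $u\in D_s$ for $a$, and put
\[
v=u\delta_s,\qquad w=\pi_{s^*}(u)\delta_{s^*}.
\]
Then $vw=u^2$, so $vwx_1=x_1$. Let $b\in\A$. The products $wx_1$, $wv$ and $vbw$ lie in $R_{s^*s}$ or $R_{ss^*}$, and therefore in $\A$. In particular $vbwx_1=vwx_1b=x_1b$. Hence the element
\[
xb-vbwx=\sum_{i=2}^n\bigl(x_ib-(vbw)x_i\bigr)
\]
of $\J$ lies in $R_{s_2}+\dots+R_{s_n}$. By the minimality of $n$,
\begin{equation}\label{eq:key}
xb=vbwx\qquad\text{for all }b\in\A .
\end{equation}
Taking $b$ to be a unit for $x$ and $w$, we get $x=vwx$, so $wx\neq0$. Multiplying \eqref{eq:key} on the left by $w$, we get
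\[
(wx)b=(wv)b\,wx=b\,w(vwx)=b(wx)\qquad\text{for all }b\in\A.
\]
By (iii), $wx$ is a non-zero element of $\J\cap\A$.
\end{proof}

An ideal $I$ of $\A$ is \emph{$S$-invariant} if $\pi_s(I\cap D_{s^*})\subseteq I$ for all $s\in S$, and $\A$ is \emph{$S$-simple} if $\{0\}$ and $\A$ are its only $S$-invariant ideals.

\begin{prop}\label{prop:invariant}
For an ideal $I$ of $\A$, the following are equivalent:
\begin{enumerate}[{\rm (i)}]
\item $I$ is $S$-invariant;
\item $I$ is an $R$-submodule of $\A$;
\item $I=\J\cap\A$ for some ideal $\J$ of $R$.
\end{enumerate}
\end{prop}

\begin{proof}
(i)$\Rightarrow$(ii): If $a\in D_s$ and $b\in I$, then $\pi_{s^*}(a)b\in I\cap D_{s^*}$, so $a\delta_s\act b\in I$.

(ii)$\Rightarrow$(iii): Let $\J$ be the annihilator of the $R$-module $\A/I$. An element $a\in\A$ lies in $\J$ exactly when $a\A\subseteq I$, that is, when $a\in I$.

(iii)$\Rightarrow$(i): If $a\in I\cap D_{s^*}$ and $u\in D_{s^*}$ is a unit for $a$, then $\pi_s(a)=(\pi_s(u)\delta_s)\,a\,(u\delta_{s^*})\in\J\cap\A$.
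\end{proof}

The criterion of \cite[Theorem~3.7]{BGOR} is the equivalence of (i) and (ii) below.

\begin{theorem}\label{thm:main}
Let $\pi$ be a partial action of an inverse semigroup $S$ on a non-zero, associative and commutative ring $\A$. Suppose that $\A$ and all the ideals $D_s$ have local units, not necessarily idempotent. Then the following are equivalent:
\begin{enumerate}[{\rm (i)}]
\item the ring $\Skew$ is simple;
\item $\A$ is $S$-simple, and $\A\cong\D$ is a maximal commutative subring of $\Skew$;
\item $\A$ is a simple and faithful left $\Skew$-module.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii): The only ideals of $R$ are $\{0\}$ and $R$. Hence $\A$ is $S$-simple by Proposition~\ref{prop:invariant}, and maximal commutative by Theorem~\ref{thm:faithful}.

(ii)$\Rightarrow$(i): Let $\J$ be a non-zero ideal of $R$. The ideal $\J\cap\A$ of $\A$ is non-zero by Theorem~\ref{thm:faithful} and $S$-invariant by Proposition~\ref{prop:invariant}, so it equals $\A$. Thus $\J\supseteq\A R=R$.

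(ii)$\Leftrightarrow$(iii): Every submodule of $\A$ is an ideal of $\A$, so Proposition~\ref{prop:invariant} and Theorem~\ref{thm:faithful} apply.
\end{proof}

\begin{remark}
The element $c-c\act u$ underlying the implication {\rm (ii)}$\Rightarrow${\rm (iii)} of Theorem~\ref{thm:faithful} is, up to sign, the generator of the auxiliary ideal in the proof of \cite[Theorem~3.4]{BGOR}; see also \cite{GOR}. Once this element is seen to annihilate the module $\A$, there is no need to compute the ideal that it generates.
\end{remark}

\end{document}
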